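# On recognition of finite simple groups by order and prime graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a finite nonabelian simple group that is neither alternating nor $U_4(2)$. We prove that a finite group with the same order and prime graph as $L$ is isomorphic to $L$, unless the two groups are $S_{2n}(q)$ and $O_{2n+1}(q)$. We also give an exact criterion for the alternating groups. This solves the problem of recognition by order and prime graph for all finite simple groups.

## Introduction

All groups in this paper are finite. The *prime graph* $GK(G)$ has as vertex set the set $\pi(G)$ of prime divisors of $|G|$. Distinct primes $r$ and $s$ are adjacent when $G$ has an element of order $rs$. This graph retains only a small part of the *spectrum* $\omega(G)$, the set of all element orders of $G$.

Shi conjectured that every simple group is determined by its order and spectrum, and the proof was completed by Vasil'ev, Grechkoseeva and Mazurov [20]. Recognition of simple groups by the spectrum alone has now been settled too [9]. It is natural to ask whether the spectrum in Shi's conjecture can be replaced by the prime graph; see [25] for a recent discussion. We call $L$ *recognizable by order and prime graph* if $|G|=|L|$ and $GK(G)=GK(L)$ imply $G\simeq L$.

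The known answers come mostly from two coarser invariants: Chen's *order components*, which are useful when the graph is disconnected, and the *degree pattern* of Moghaddamfar, Zokayi and Darafsheh [15]. They have been studied one family at a time. To our knowledge, there has been no general result for groups of Lie type with connected prime graph. Our goal is the following theorem, in which simple groups are named as in [4].

**Theorem 1.** *Let $L$ be a nonabelian simple group that is neither alternating nor $U_4(2)$. Suppose that $|G|=|L|$ and $GK(G)=GK(L)$. Then either $G\simeq L$, or $\{G,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$ with $n\geq3$ and $q$ odd.*

The exceptions are real. The groups $S_{2n}(q)$ and $O_{2n+1}(q)$ have equal orders and prime graphs [21], and so do $U_4(2)$ and a solvable group $(2^4\times3^4):5:4$. Many alternating groups are also not recognizable in this sense [14]. The next theorem shows that, in large degree, only the obvious obstruction occurs.

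**Theorem 2.** *Let $n\geq19$. The group $A_n$ is not recognizable by order and prime graph if and only if, for some $t<n$ and some cyclic group $C$, one of $A_t\times C$ and $Sym_t\times C$ has the same order and prime graph as $A_n$.*

We quote the following cases from the literature.

1. The sporadic groups, the groups $L_2(q)$ and the Suzuki–Ree groups are determined by their order components [1, 2, 3] (see also [24]).
2. Suppose that $\pi(L)$ contains no prime greater than $29$ and $L$ is not alternating of degree at least $19$. Then $L$ is determined by its order and degree pattern unless it is $A_{10}$, $U_4(2)$, $S_6(3)$ or $O_7(3)$. In each of these four cases exactly two groups share these invariants [16].

This settles the alternating groups of degree less than $19$ and reduces Theorem 1 to the following statement.

**Theorem 3.** *Let $L$ be a simple group of Lie type, other than $L_2(q)$ and the Suzuki–Ree groups, and suppose that $\pi(L)$ contains a prime greater than $29$. If $|G|=|L|$ and $GK(G)=GK(L)$, then $G\simeq L$ or $\{G,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$.*

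Our starting point is the device that Grechkoseeva and Rodionov [8] use in recognition by spectrum. They take two sets of primitive prime divisors that are not adjacent to the characteristic and have no common neighbors, one of them also being nonadjacent to $2$. They force both sets into the nonabelian composition factor $S$ of $G$ and then compare element orders.

Element orders are not available here. We use such sets, for all Lie types, to show that $S$ must act nontrivially on Sylow subgroups of the solvable radical, and that $|L|$ leaves no room for this. The congruence in Lemma 1.3(2) is standard in work on order components. The invariants of Section 4 go back to Artin (see [12]).

Section 1 fixes notation and gives general lemmas, and Section 2 contains the arithmetic of $L$. Theorem 3 is proved in Sections 3 and 4, according to whether or not $S$ has the characteristic of $L$. Theorem 2 is proved at the end of Section 4.

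## 1. Notation and general lemmas

We write $n_r$ and $n_{r'}$ for the $r$-part and the $r'$-part of an integer $n$, and $t(G)$ for the largest size of a coclique in $GK(G)$.

Let $|b|>1$ and $i\geq3$. We denote by $R_i(b)$ the set of primes modulo which $b$ has order $i$, and by $r_i(b)$ any one of them. These primes are congruent to $1$ modulo $i$, so they are at least $5$. The $R_i(b)$-part of $|b^i-1|$ is denoted by $k_i(b)$, and $\Phi_i$ is the $i$th cyclotomic polynomial.

**Lemma 1.1** (Bang, Zsigmondy; see [18]). *The set $R_i(b)$ is nonempty unless $(b,i)$ is $(2,6)$ or $(-2,3)$. If $r$ is the largest prime divisor of $i$, then $k_i(b)=\Phi_i(b)/(r,\Phi_i(b))$.*

**Lemma 1.2.** *Let $G$ be a group.*

1. *If $G$ is solvable, then $t(G)\leq2$.*
2. *If $G$ is solvable and $GK(G)$ is disconnected, then $G$ has normal subgroups $A<B$ such that $B$ is a Frobenius group with kernel $A$, and either $B=G$ or $G/A$ is a Frobenius group with kernel $B/A$. The graph has two components, one of which is $\pi(B/A)$.*
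3. *If some odd prime in $\pi(G)$ is not adjacent to $2$, then $G$ has at most one nonabelian composition factor.*

*Proof.* See [7, Section 3.1] for (1), [23] for (2), and [19] or [7, Theorem 3.1] for (3). ∎

**Lemma 1.3.** *Let $K$ be normal in $G$ and let $G/K$ be almost simple with socle $S$. Let $P\neq1$ be a Sylow $s$-subgroup of $K$, and write $|P/\Phi(P)|=s^m$.*

1. *Either $S$ is a section of $GL_m(s)$, or $s$ is adjacent in $GK(G)$ to every prime in $\pi(S)\setminus\{s\}$. The latter holds if $P$ is cyclic.*
2. *If $r\in\pi(G)\setminus\pi(K)$ is not adjacent to $s$, then $|P|\equiv1\pmod r$.*

*Proof.* By the Frattini argument, $H=N_G(P)$ maps onto $G/K$. Let $C=C_H(P/\Phi(P))$. If $C\leq K$, then $G/K$ is a quotient of $H/C\leq GL_m(s)$. Otherwise the image of $C$ contains $S$. Then $C$ has an element of order $r$ for each $r\in\pi(S)\setminus\{s\}$, and this element centralizes $P$. This proves (1).

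In (2), an element of order $r$ in $H$ acts on $P$ without nontrivial fixed points. ∎

Let $S$ be of Lie type over a field of order $u=v^\alpha$, with $v$ prime. We regard $U_n(u)$ and the other twisted groups as groups over the field of order $u$. Then $|\operatorname{Out}S|=d(S)g\alpha$, where $d(S)$ is the order of the group of outer diagonal automorphisms and $g$ divides $6$. A prime $r\geq5$ that divides $|\operatorname{Aut}S|$ but not $|S|$ divides $\alpha$.

**Lemma 1.4.** *Let $S\leq\overline G\leq\operatorname{Aut}S$, and let a prime $r\geq5$ divide $|\overline G/S|$. Then $S$ is of Lie type, and $r$ is adjacent in $GK(\overline G)$ to $2$ and, if $r\neq v$, to $v$.*

*Proof.* If $r$ divides $d(S)$, then $S$ is linear or unitary of dimension at least $5$, and an element of order $r$ in $S$ centralizes a subgroup $SL_2(u)$. Otherwise $\overline G$ contains a conjugate of a field automorphism of order $r$, whose centralizer has order divisible by $2$ and $v$. ∎

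We call $k\geq31$ a *large divisor* of a simple group $S$ in either of two cases:

- $k$ is a prime dividing $|\operatorname{Aut}S|$;
- $k$ divides $|S|$, and its prime divisors are at least $5$, pairwise adjacent in $GK(S)$, and not adjacent to $2$.

**Lemma 1.5.** *Let $S$ be a nonabelian simple group and $s$ a prime.*

1. *If $S$ is alternating or sporadic, its large divisors are primes. So if one exists, then $S$ is $A_n$ with $n\geq31$, or one of $O'N$, $Th$, $Ly$, $J_4$, $B$, $M$.*
2. *If $A_n$ with $n\geq9$ is a section of $GL_m(s)$, then $m\geq n-2$.*
3. *If $S$ is a section of $GL_m(s)$ and is not of Lie type in characteristic $s$, then every large divisor $k$ of $S$ satisfies $k\leq2m+1$.*

*Proof.* Part (1) follows from [4] and from the fact that the odd primes not adjacent to $2$ in $GK(A_n)$ lie between $n-3$ and $n$.

Let $\delta$ be the least degree of a nontrivial projective representation of $S$, the defining characteristic being excluded if $S$ is of Lie type. By the Feit–Tits theorem [5], either $m\geq\delta$, or $S$ embeds in $Sp_{2c}(2)$ with $2^c\leq m$. In the second case we still have $m\geq2c\geq\delta$, unless $S$ is of Lie type in characteristic $2$.

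We have $\delta\geq n-2$ for $A_n$ with $n\geq9$ [13, Proposition 5.3.7]. For the six sporadic groups in (1), we have $\delta\geq45$ [11] and $k\leq71$. This proves (2), and (3) for alternating and sporadic groups.

Let $S$ be of Lie type. If $k$ does not divide $|S|$, then $k$ divides $\alpha$, and we replace it by the larger prime $r_k(v)\in\pi(S)$. By the description in [21] of the primes not adjacent to $2$, either $k$ divides $u$, or $k\in\omega(S)$ and $k$ divides one cyclotomic factor $\Phi_i(u)$ of the order formula.

If $v=2$ and $S\leq Sp_{2c}(2)$ with $2^c\leq m$, then $k\leq2^{c+1}\leq2m$ by [20, Lemma 1.3]. It remains to prove that $k\leq2\delta+1$. We use the Landazuri–Seitz bounds [13, Table 5.3.A]; the small groups that are exceptions to these bounds have no large divisors.

| $S$ | $k$ is at most | $\delta$ is at least |
|---|---|---|
| $L_2(u)$, $u$ odd | $u$ | $(u-1)/2$ |
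| other $L_n(u)$ | $(u^n-1)/(u-1)$ | $u^{n-1}-1$ |
| $U_n(u)$ | $(u^n+1)/(u+1)$ | $(u^n-u)/(u+1)$ |
| symplectic or orthogonal of rank $l$ | $u^l+1$ for even $u$, $(u^l+1)/2$ for odd $u$ | $(u^l-1)/2$ |
| Suzuki–Ree of rank $l$ | $2u^{l/2}$ | $u^{l/2}$ |
| other exceptional of rank $l$ | $2u^l$ | $u^l$ |

Here and below, rank means untwisted Lie rank. Since $\delta$ is an integer, $k\leq2\delta+1$ in every row. ∎

## 2. Calculations with prime graphs and orders

From now on $L$ is as in Theorem 3, over a field of order $q=p^f$, with rank $l$ and Weyl group $W$. We write $|L|_p=q^N=p^a$.

Put $\varepsilon=-$ if $L$ is unitary or ${}^2E_6(q)$, and $\varepsilon=+$ otherwise. Put $R_e(L)=R_e(\varepsilon q)$ and $k_e(L)=k_e(\varepsilon q)$. Table 1 defines a set $E$ and a number $M$. Let $E'=E\cup\{2n-2\}$ if $L$ is $S_{2n}(q)$ or $O_{2n+1}(q)$ with $n\geq4$ even, and $E'=E$ otherwise.

**Table 1.** Primes not adjacent to $p$ in $GK(L)$

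| $L$ | $E$ | $N$ | $M$ |
|---|---|---|---|
| $L_3(q)$ | $3$ | $3$ | $3$ |
| $U_3(q)$ | $3$ | $3$ | $6$ |
| $L_6(2)$ | $5$ | $15$ | $5$ |
| $L_7(2)$ | $7$ | $21$ | $7$ |
| other $L_n^\varepsilon(q)$, $n\geq4$ | $n-1,\ n$ | $n(n-1)/2$ | $n(n-1)$ |
| $S_{2n}(q)$, $O_{2n+1}(q)$, $n$ odd | $n,\ 2n$ | $n^2$ | $2n$ |
| $S_{2n}(q)$, $O_{2n+1}(q)$, $n$ even | $2n$ | $n^2$ | $2n$ |
| $O^+_{2n}(q)$, $n$ odd | $n,\ 2n-2$ | $n(n-1)$ | $2n(n-1)$ |
| $O^+_{2n}(q)$, $n$ even | $n-1,\ 2n-2$ | $n(n-1)$ | $2n-2$ |
| $O^-_{2n}(q)$ | $2n-2,\ 2n$ | $n(n-1)$ | $2n(n-1)$ |
| $G_2(q)$ | $3,6$ | $6$ | $6$ |
| ${}^3D_4(q)$ | $12$ | $12$ | $12$ |
| $F_4(q)$ | $8,12$ | $24$ | $24$ |
| $E_6(q)$, ${}^2E_6(q)$ | $8,9,12$ | $36$ | $72$ |
| $E_7(q)$ | $7,9,14,18$ | $63$ | $126$ |
| $E_8(q)$ | $15,20,24,30$ | $120$ | $120$ |

**Lemma 2.1.** *The following hold in $GK(L)$.*

1. *The sets $R_e(L)$, $e\in E'$, are nonempty cliques with no edges between them. For $e\in E$, no prime of $R_e(L)$ is adjacent to $p$.*
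2. *For some $e\in E$, no prime of $R_e(L)$ is adjacent to $2$.*
3. *If $s\in\pi(L)$ lies in none of the sets in (1), then $s$ has no neighbors in one of them.*
4. *If $p^m\equiv1\pmod r$ for all $r\in R_e(L)$ and all $e\in E$, then $fM$ divides $m$.*

*Proof.* Parts (1) and (2) are contained in [21, 22].

(3) If $|E'|=1$, or if $L$ is exceptional and not $E_7(q)$, then one of the sets is a connected component. Otherwise put $d=d(L)$. The centralizers of elements whose orders lie in two of the sets show that the neighbors of these sets divide, respectively, the following numbers:

- $(q^{n-1}-\varepsilon^{n-1})/d$ and $(q^n-\varepsilon^n)/(d(q-\varepsilon))$ for $L_n^\varepsilon(q)$;
- $(q^n-1)/d$ and $(q^n+1)/d$ for $S_{2n}(q)$ and $O_{2n+1}(q)$ with $n$ odd, and for $E_7(q)$ with $n=7$;
- $(q^n+1)/d$ and $q(q^2-1)(q^{n-1}+1)$ for $S_{2n}(q)$ and $O_{2n+1}(q)$ with $n$ even;
- $(q^{n-1}-1)(q-1)/d$ and $(q^{n-1}+1)(q+1)/d$ for $O_{2n}^+(q)$ with $n$ even;
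- $(q^n-\eta)/d$ and $(q^{n-1}+1)(q+\eta)/d$ for the other groups $O_{2n}^\eta(q)$.

In each case the two numbers are coprime.

(4) The number $M$ is the least common multiple of the orders $i$ of $q$ modulo the primes in question. For each such $i$, use the prime $r_{if}(p)$. It fails to exist only when $L$ is $U_6(4)$ or $U_7(4)$ and $i=3$. There we use the pairs $7,41$ and $7,29$, respectively. ∎

Let $X$ be a group of Lie type over a field of order $u$, with rank $l_X$ and Weyl group $W_X$. For a prime $s$ not dividing $u$, a Sylow $s$-subgroup normalizes a maximal torus. Hence

$$(d(X)|X|)_s\leq(u+1)^{l_X}|W_X|_s, \tag{2.1}$$

with $\sqrt u$ in place of $u$ for the Suzuki–Ree groups.

**Lemma 2.2.**

1. *If $s\neq p$ is a prime, then $|L|_s<\frac25|L|_p$.*
2. *If $S$ is of Lie type in characteristic $v\neq s$ and has a large divisor, then $|\operatorname{Aut}S|_s<\frac52|S|_v$.*

*Proof.* (1) This follows from (2.1) unless $L=L_3^\varepsilon(q)$ with $q\leq9$. Under our hypothesis, this leaves $L_3(5)$, $U_3(7)$, $L_3(8)$ and $U_3(9)$. The largest values of $|L|_s$ for these groups are $32$, $128$, $73$ and $73$.

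(2) In rank at least $2$, multiply the right side of (2.1) by $(g\alpha)_s$. The result is less than $\frac52|S|_v$, except for $L_3(2)$.

For $S=L_2(u)$ we have $|\operatorname{Aut}S|_s=(u^2-1)_s\alpha_s$. If $\alpha_s=1$, this is at most $(2,s)(u+1)$. If $\alpha_s=t>1$ and $u=u_0^t$, it is at most $(2,s)t^2(u_0+1)$. These bounds suffice unless $u=8$ or $9$. The three excepted groups have no large divisors. ∎

Among the indices $e$ in Lemma 2.1(2), fix an index $z$ with $k_z(L)$ largest. Put $k(L)=k_z(L)$, except for the groups in Table 2. For these groups $k(L)$ is a prime that divides $|L|$ exactly once and has no neighbors in $R_z(L)$.

**Table 2.** The groups with $k(L)\neq k_z(L)$

| $L$ | $k_z(L)$ | $k(L)$ |
|---|---|---|
| $S_{12}(2)$, $O_{12}^-(2)$ | $13$ | $31$ |
| $U_9(2)$ | $19$ | $43$ |
| $S_{18}(2)$, $O_{20}^+(2)$, $S_{20}(2)$ | $73,\ 73,\ 41$ | $257$ |
| $S_{24}(2)$, $S_{30}(2)$, $O_{32}^+(2)$ | $241,\ 331,\ 331$ | $683$ |
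| $U_6(3)$ | $13$ | $61$ |
| $S_6(5)$, $O_7(5)$, $O_8^+(5)$ | $7$ | $31$ |
| $L_6(5)$ | $7$ | $71$ |
| $U_4(7)$ | $25$ | $43$ |
| $S_6(7)$, $O_7(7)$, $O_8^+(7)$ | $19$ | $43$ |
| $U_6(7)$ | $19$ | $191$ |

**Lemma 2.3.** *Let $b$ be the largest exponent with which a prime other than $p$ divides $|L|$.*

1. *We have $k(L)\geq31$ and $k(L)>2b+1$.*
2. *If $M\leq N$, then $k(L)>2a+1$, with two kinds of exceptions:*
   - *$k(L)=2a+1$ for $L_6(2)$, $O_8^+(8)$, $S_{12}(3)$ and $O_{13}(3)$;*
   - *$k(L)=31$ for $S_{10}(2)$, $S_{12}(2)$ and $O_{12}^+(2)$.*

*Proof.* Let $\varphi$ be Euler's function, and suppose first that $\varphi(z)=2$. Then $L$ is of type $L_3^\pm$, $L_4^\pm$, $L_6^\pm$, $S_4$, $S_6$, $O_7$, $O_8^+$ or $G_2$. We have $b\leq5\log_2(q+1)+4$ by (2.1), and $a\leq12f$ if $M\leq N$. Since $k_z(L)\geq(q^2-q+1)/3$, both claims hold for $q\geq17$.

Now let $\varphi(z)\geq4$. By (2.1), $b\leq l\log_2(q+1)+2l$. Table 1 shows that $l\leq z+1$, and that $N\leq z(z+1)$ if $M\leq N$. So both claims follow from

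$$k_z(\varepsilon q)>2z(z+1)\log_2q+1.$$

By Lemma 1.1, this inequality can fail only in three cases: $q=2$ and $\varphi(z)\leq12$; $q=3$ and $\varphi(z)\leq8$; $q\in\{4,5\}$ and $\varphi(z)=4$.

Finitely many groups remain, and for them we evaluate both sides from the order formulas. For example, the values of $k_i(2)$ below $1000$, for $i\geq5$ and $i\neq6$, are as follows.

| $i$ | 5 | 7 | 8 | 9 | 10 | 12 | 14 | 15 | 16 | 18 | 20 | 21 | 22 | 24 | 30 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $k_i(2)$ | 31 | 127 | 17 | 73 | 11 | 13 | 43 | 151 | 257 | 19 | 41 | 337 | 683 | 241 | 331 |

The number $k_z(L)$ satisfies the required inequalities unless $L$ is in Table 2 or is named in (2). For these groups the lemma is verified with the stated value of $k(L)$. ∎

## 3. Proof of Theorem 3: Case when $S$ is not of characteristic $p$

### 3.1. The structure of $G$

Let $|G|=|L|$ and $GK(G)=GK(L)$. The two lemmas of this subsection are also used in Section 4.

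**Lemma 3.1.** *The group $G$ is not solvable.*

*Proof.* Suppose that $G$ is solvable. Then $t(L)\leq2$. By [21, 22], either $L=S_4(q)$, or $L=L_3^\varepsilon(q)$ with $q+\varepsilon$ a power of $2$. Since $\pi(L)$ contains a prime greater than $29$, we have $q\geq9$.

The set $R_z(L)$ is a component of $GK(L)$. With $k=k_z(L)$, the order of $L$ is $q^4(q^2-1)^2k$ or $q^3(q-\varepsilon)^2(q+\varepsilon)k$, respectively.

Put $h=(q-1)^2$ if $q$ is even. If $q$ is odd, let $h$ be the odd number among $(q\pm1)^2/4$. Then $h$ is a Hall divisor of $|L|$ coprime to $pk$, and $4f<h<k$.

Take $A$ and $B$ as in Lemma 1.2(2). If $|B/A|\neq k$, then $q^N\leq|B/A|<|A|\leq k$, which is false. So $|B/A|=k$ and $|G/B|<k<q^N$, whence $p$ divides $|A|$.

Each Sylow subgroup of the nilpotent group $A$ has order congruent to $1$ modulo $k$. Therefore $h$ is coprime to $|A|$ and divides $|G/B|$. The Frobenius group $G/A$ acts on $V=O_p(A)/\Phi(O_p(A))$, and its kernel fixes no nonzero vector. By [10, Theorem 15.16], $|G/B|$ divides $\dim V$. But $\dim V\leq4f<h$, a contradiction. ∎

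Let $K$ be the solvable radical of $G$. By Lemmas 1.2(3) and 2.1(2), there is a nonabelian simple group $S$ such that

$$S\leq\overline G=G/K\leq\operatorname{Aut}S.$$

**Lemma 3.2.**

1. *For $e\in E$, no prime of $R_e(L)$ divides $|K|$. Moreover, $R_z(L)\subseteq\pi(S)$.*
2. *The number $|K|_p$ is a power of $q^M$, possibly $1$.*
3. *The number $k(L)$ is a large divisor of $S$.*

*Proof.* (1) Let $r\in R_e(L)\cap\pi(K)$, and let $P$ be a Sylow $p$-subgroup of $G$. The solvable group $KP$ has a Hall $\{p,r\}$-subgroup $H$ containing $P$, and $H$ has no elements of order $pr$.

If $O_r(H)\neq1$, then $P$ acts on it fixed-point-freely. This gives $|L|_p<|L|_r$, contrary to Lemma 2.2(1). So $O_p(H)\neq1$, and a Sylow $r$-subgroup of $H$ acts on it fixed-point-freely. Hence the Sylow $r$-subgroups of $K$ are cyclic. By Lemma 1.3(1), $r$ is adjacent to all other primes of $\pi(S)$.

For $e=z$ this is impossible because $2\in\pi(S)$. By Lemma 1.4, the primes of $R_z(L)$ do not divide $|\overline G/S|$ either, so $k_z(L)$ divides $|S|$. For $e\neq z$ we now contradict Lemma 2.1(1).

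(2) Apply (1), Lemma 1.3(2) and Lemma 2.1(4).

(3) The primes of $R_z(L)$ are coprime to $|K|\cdot|\overline G/S|$, so they form a clique in $GK(S)$. This proves the claim if $k(L)=k_z(L)$. If $L$ is in Table 2, then the prime $k(L)$ does not divide $|K|$, by Lemma 1.3(1). So it divides $|\overline G|$. ∎

### 3.2. The characteristic of $S$

**Proposition 3.3.** *The group $S$ is of Lie type in characteristic $p$.*

*Proof.* Suppose not.

**1.** Let $p$ divide $|K|$. Then $M\leq N$ by Lemma 3.2(2). The prime $p$ has no neighbors in $R_z(L)\subseteq\pi(S)$, so $S$ is a section of $GL_m(p)$ with $p^m\leq|K|_p$. By Lemma 1.5(3),

$$k(L)\leq2m+1\leq2a+1.$$

Thus $L$ is one of the exceptions in Lemma 2.3(2).

If $k(L)=2a+1$, then $m=a$ and $p\notin\pi(S)$. So $p\neq2$, and we have $p=3$, $a=36$, $k(L)=73$ and $S={}^2B_2(u)$. Since $73$ divides $|S|$, we have $u\geq2^9$. Then $u-1$ is a large divisor of $S$ greater than $2a+1$, contrary to Lemma 1.5(3).

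Let $L$ be $S_{10}(2)$, $S_{12}(2)$ or $O_{12}^+(2)$. Then $|L|$ divides

$$2^{36}\cdot3^8\cdot5^3\cdot7^2\cdot11\cdot13\cdot17\cdot31.$$

Every group in Lemma 1.5(1) has order divisible by $19$ or $37$, so $S$ is of Lie type in odd characteristic $v$. By Lemmas 1.3(1) and 3.2(1), the primes $17$ and $31$ divide $|\overline G|$. They divide $|S|$ because $\alpha\leq8$.

If $v\geq11$, then $S=L_2(v)$, and its order is not divisible by both primes. If $v=3$, $5$ or $7$, then the order of $v$ modulo any other prime of $\pi(S)$ is at most $2\log_v|S|_v$. This is at most $16$, $6$ or $4$, respectively. But $3$ has order $30$ modulo $31$, while $5$ and $7$ have order $16$ modulo $17$.

**2.** Let $p$ be coprime to $|K|$, so that $|L|_p=|\overline G|_p$. If $S$ is of Lie type in characteristic $v\neq p$, then Lemma 2.2 gives

$$|L|_p\leq|\operatorname{Aut}S|_p<\tfrac52|S|_v\leq\tfrac52|L|_v<|L|_p,$$

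a contradiction.

So $S$ is one of the groups in Lemma 1.5(1), and

$$|S|\leq|L|<|L|_p^3\leq|\operatorname{Aut}S|_p^3.$$

For $A_n$ with $n\geq31$ this fails, since $n!/2>8^n$. Among the six sporadic groups it holds only for $S=B$ and $p=2$. Then $fN=41$, which is impossible by Table 1. ∎

## 4. Proof of Theorem 3: Case when $S$ is of characteristic $p$

Now $S$ is a group of Lie type over a field of order $u=p^\alpha$.

For a simple group $X$ of Lie type in characteristic $p$, the order formula writes $o(X)=d(X)|X|_{p'}$ as a product of numbers $\Phi_i(p)$. Let $I(X)$ be the set of indices $i$ that occur, and let $i_1(X)>i_2(X)$ be its two largest elements. Their values are read from the order formulas (cf. [12]).

**Table 3.** The pairs $(i_1,i_2)$ for groups over a field of order $p^\beta$

| Type | $(i_1/\beta,\ i_2/\beta)$ |
|---|---|
| $L_n$ | $(n,n-1)$ |
| $S_{2n}$, $O_{2n+1}$; and $O_{2n+2}^+$, $O_{2n}^-$ for $n\geq3$ | $(2n,2n-2)$ |
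| $U_n$, $U_{n+1}$, $n\geq5$ odd | $(2n,2n-4)$ |
| $G_2$ | $(6,3)$ |
| ${}^3D_4$, ${}^2F_4$ | $(12,6)$ |
| $F_4$ | $(12,8)$ |
| $E_6$, ${}^2E_6$, $E_7$, $E_8$ | $(12,9)$, $(18,12)$, $(18,14)$, $(30,24)$ |
| $U_3$, ${}^2G_2$ | $(6,2)$ |
| ${}^2B_2$ | $(4,1)$ or $(4,4/3)$ |

Here $U_4$ is listed as $O_6^-$.

Call $i$ *good* if $i\geq3$ and $(p,i)\neq(2,6)$. A good $i$ lies in $I(X)$ exactly when $r_i(p)$ divides $|X|$. In particular, every good element of $I(S)$ lies in $I(L)$.

**Lemma 4.1.**

1. *If $r\in\pi(\overline G)$, $r\geq5$ and $r>i_1(L)/2$, then $r\in\pi(S)$.*
2. *The group $K$ is a $p$-group.*
3. *A good $i\geq i_1(L)/2$ lies in $I(S)$ if and only if it lies in $I(L)$.*
4. *If $L$ is $S_4(q)$, $G_2(q)$ or ${}^3D_4(q)$, then $S\neq L_2(q^{N/2})$.*

*Proof.* (1) Otherwise $r$ divides $\alpha$, and $i_1(S)\geq2\alpha\geq2r$. Then $i_1(S)$ is good and greater than $i_1(L)$, which is impossible.

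(2) Let $s\in\pi(K)\setminus\{p\}$. By Lemmas 1.5(3), 2.3(1) and 3.2(3), the group $S$ is not a section of $GL_m(s)$ when $s^m$ divides $|L|$. By Lemma 1.3(1), $s$ is therefore adjacent to all other primes of $\pi(S)$. In particular, it is adjacent to the primes of $R_z(L)$, so it lies in none of the sets $R_e(L)$, $e\in E'$.

Each of these sets meets $\pi(S)$. For $e\in E$ this follows from Lemma 1.4, because the primes of $R_e(L)$ are not adjacent to $p$. For $e\in E'\setminus E$ it follows from (1) applied to $r_{ef}(p)$. So $s$ has a neighbor in every one of these sets, contrary to Lemma 2.1(3).

(3) Apply (1) and (2) to the prime $r_i(p)>i$.

(4) Here $M=N$ and $p$ divides $|S|$. So $K=1$, by (2) and Lemma 3.2(2). If $S=L_2(q^{N/2})$, then $|G/S|_p=q^{N/2}>|\operatorname{Out}S|$, a contradiction. ∎

By Lemma 4.1(2), we have $|L|_{p'}=|\overline G|_{p'}$. Hence

$$\rho:=\frac{o(L)}{o(S)}=\frac{d(L)\,|\overline G/S|_{p'}}{d(S)}. \tag{4.1}$$

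In lowest terms, the numerator of $\rho$ divides $d(L)g\alpha$ and its denominator divides $d(S)$.

**Lemma 4.2.** *If $L$ is one of $U_3(q)$, $L_3(p)$, $S_4(p)$, $L_3(8)$, $L_5(2)$, $L_6(2)$, $L_7(2)$, $O_{10}^+(2)$, then $S\simeq L$.*

*Proof.* We use Lemma 4.1(3) and Table 3.

Let $L=U_3(q)$. Then $i_1(S)=6f$ and $|S|_p\leq q^3$. So $S$ is $U_3(q)$, ${}^2G_2(q)$, $L_2(q^3)$ or ${}^2B_2(q^{3/2})$. The last two groups have a prime divisor in $R_3(q)$, while $L$ has none. For ${}^2G_2(q)$ we get $\rho=q+1$, which does not divide $f$.

If $L$ is $L_3(p)$ or $L_7(2)$, then $i_1(S)$ is $3$ or $7$, and this determines $S$. In the remaining cases the only candidates other than $L$ are:

- $L_2(p^2)$ and $L_4(p)$, for $L=S_4(p)$;
- $L_9(2)$, for $L=L_3(8)$;
- $L_8(2)$, for $L=O_{10}^+(2)$, since $i_1(S)=8$ and $5\in I(S)$;
- the other member of $\{L_5(2),L_6(2)\}$, for $L$ in this set, since $i_1(S)\leq6$ and $5\in I(S)$.

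The group $L_2(p^2)$ is excluded by Lemma 4.1(4). The pair $L=L_6(2)$, $S=L_5(2)$ gives $\rho=63$, contrary to (4.1). In all other cases $|S|>|L|$. ∎

**Proposition 4.3.** *Either $S\simeq L$ or $\{S,L\}=\{S_{2n}(q),O_{2n+1}(q)\}$.*

*Proof.* Suppose not. Then $L$ is not a group of Lemma 4.2. Since $\pi(L)$ contains a prime greater than $29$, Table 3 shows that $i_2(L)\geq i_1(L)/2$ and that every $i\geq i_2(L)$ is good. By Lemma 4.1(3), $S$ and $L$ have the same pair $(i_1,i_2)$.

Let $X$ be of type $E_6$, ${}^2E_6$, $E_7$ or $E_8$ over a field of order $p^\beta$. Then $I(X)$ contains $8\beta$, $10\beta$, $12\beta$ or $20\beta$, respectively. This index is good and exceeds $i_1(X)/2$, and it occurs for no other group with the same pair $(i_1,i_2)$. So neither $L$ nor $S$ is of these types.

By Table 3 and Lemma 4.1(4), there is $y=p^c$, with $c$ a positive integer, such that $L$ and $S$ lie in different rows of one block of Table 4.

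**Table 4.** The numbers $o(X)$, up to a factor common to each block

| Block | $X$ | $o(X)$ |
|---|---|---|
| I, $n\geq3$ | $O_{2n}^-(y)$ | $(y^2-1)/(y^n-1)$ |
| | $L_n(y^2)$ | $1$ |
| | $S_{2n}(y)$, $O_{2n+1}(y)$ | $y^2-1$ |
| | $F_4(\sqrt y)$, if $n=3$ | $(y-1)(y^3-1)$ |
| | $O_{2n+2}^+(y)$ | $(y^2-1)(y^{n+1}-1)$ |
| II, $n\geq5$ odd | $U_n(y)$ | $1$ |
| | $U_{n+1}(y)$ | $y^{n+1}-1$ |
| III | $S_4(y^3)$ | $y^6-1$ |
| | $G_2(y^2)$ | $y^4-1$ |
| | ${}^3D_4(y)$ | $(y^2-1)(y^6-1)/(y^4-1)$ |
| | ${}^2F_4(y)$ | $(y-1)(y^4-1)/(y^3-1)$ |

By (4.1), every prime in the numerator or denominator of $\rho$ divides $6c(y^2-1)$. Table 4 expresses $\rho$ as a product $\prod_i(y^i-1)^{m_i}$ with integer exponents. Let $j$ be the largest $i$ with $m_i\neq0$.

Suppose that $j\geq3$. If $y^j\neq2^6$, then the prime $r_{jc}(p)$ occurs in $\rho$ and does not divide $6c(y^2-1)$, a contradiction. Let $y^j=2^6$. Since $\pi(L)$ contains a prime greater than $29$, we are in Block I with $y=2$ and $n\in\{5,6\}$. Then the prime $7$ gives the same contradiction.

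So $j=2$. Comparing $p$-parts, we see that $S=L_n(y^2)$ and that $L$ is $S_{2n}(y)$ or $O_{2n+1}(y)$. By (4.1), $y^2-1$ divides $8c$, whence $y=3$. Now $|\operatorname{Out}S|$ is a power of $2$, so

$$|K|=|L|_3/|S|_3=3^n.$$

This is not a power of $q^M=3^{2n}$, contrary to Lemma 3.2(2). ∎

Proposition 4.3 gives $|S|=|L|=|G|$, so $G\simeq S$. This proves Theorem 3. Theorem 1 follows from it and the results quoted in the introduction.

*Proof of Theorem 2.* The condition is clearly sufficient. Conversely, let $|G|=|A_n|$, $GK(G)=GK(A_n)$ and $G\not\simeq A_n$. Since $n\geq19$, a theorem of Gorshkov and Staroletov [6] gives a normal subgroup $K$ and an integer $t$ such that $A_t\leq G/K\leq Sym_t$ and at most one prime greater than $n/2$ divides $|K|$. Comparing orders, we get $t<n$.

There are at least two primes in $(n/2,n]$. They are pairwise nonadjacent, and each divides $|G|$ exactly once. At least one of them divides $|A_t|$, so by Lemma 1.3(1) none divides $|K|$. Thus $t$ is at least the largest prime not exceeding $n$, and $\pi(A_t)=\pi(G)$.

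It follows that $t>5n/6$ if $n\geq30$, by [17]. If $n<30$, then $t\geq19$ and $n-t\leq5$. The number $|K|$ divides $n!/t!$, and a prime divides $n!/t!$ with exponent at most $n-t+\log_2n$. In both cases this exponent is less than $t-2$.

By Lemmas 1.3(1) and 1.5(2), every prime of $\pi(K)$ is therefore adjacent to all other vertices. Two primes outside $\pi(K)$ are adjacent in $GK(G)$ exactly when they are adjacent in $GK(G/K)$. Hence $G$ has the same order and prime graph as $G/K\times C$, where $C$ is cyclic of order $|K|$. ∎
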